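\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{cora}{Corollary~A}
\newtheorem*{corb}{Corollary~B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\MM}{\mathsf{MM}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DRP}{\mathsf{DRP}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\V}{\mathrm{V}}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\refl}{Refl}

\begin{document}
\title{Martin's Maximum and diagonal reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
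Cox derived his Diagonal Reflection Principle ($\DRP$) from $\MM^{+\omega_1}$, and a restricted form of it from Martin's Maximum ($\MM$).
We prove that $\MM$, and even $\MM^{+\omega}$, does not imply any instance of the unrestricted principle.
In particular, $\MM$ does not imply the downward L\"owenheim--Skolem--Tarski theorem for stationary logic.

We also show that diagonal reflection of sets of ordinals does not imply the simultaneous reflection of $\aleph_1$ many stationary sets.
This solves a problem of Fuchs and Lambie-Hanson.
\end{abstract}

\maketitle

\section{Introduction}

For regular cardinals $\chi<\lambda$, let $E^\lambda_\chi$ be the set of ordinals below $\lambda$ of cofinality $\chi$.
If $F$ is a subset of a poset and $\dot S$ is a name for a subset of $\omega_1$, let $\dot S^F:=\{i<\omega_1\mid\exists r\in F\,(r\Vdash\check i\in\dot S)\}$.

\begin{defn}[Forcing axioms]
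Let $\Gamma$ be a class of posets and let $\nu\le\omega_1$ be a cardinal.
$\FA^{+\nu}(\Gamma)$ says that for every $\mathbb P\in\Gamma$, every family $\mathcal D$ of at most $\aleph_1$ dense subsets of $\mathbb P$, and every sequence $\langle\dot S_n\mid n<\nu\rangle$ of names for stationary subsets of $\omega_1$, there is a filter $G$ meeting all members of $\mathcal D$ such that each $\dot S_n^G$ is stationary.
\end{defn}

When $\Gamma$ is the class of posets that preserve stationary subsets of $\omega_1$, this axiom is written $\MM^{+\nu}$.
Thus $\MM^{+0}$ is Martin's Maximum, and $\MM^{+\omega_1}$ is the axiom also known as $\MM^{++}$.
All of these hold in the model that Foreman, Magidor and Shelah \cite{FMS} built from a supercompact cardinal.

\begin{defn}[Diagonal reflection, \cite{Cox12}]
Let $\lambda\ge\omega_2$ be regular, and put $\theta:=(\lambda^{\aleph_0})^+$.
$\DRP(\lambda)$ says that there are stationarily many $W\in[H_\theta]^{\aleph_1}$ with $\omega_1\subseteq W$ such that, for every stationary $R\subseteq[\lambda]^\omega$ lying in $W$, the set $R\cap[W\cap\lambda]^\omega$ is stationary in $[W\cap\lambda]^\omega$.
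\end{defn}

\begin{remark}
One usually demands more of $W$, for instance that $W\cap H_\lambda$ be internally club.
Since we are going to refute the principle, we work with its weakest form.
\end{remark}

A set $R\subseteq[\lambda]^\omega$ is \emph{projective stationary} if $\{x\in R\mid x\cap\omega_1\in A\}$ is stationary for every stationary $A\subseteq\omega_1$.

\begin{fact}[Cox, \cite{Cox12}]\label{cox}
Let $\lambda\ge\omega_2$ be regular.
\begin{enumerate}
\item $\FA^{+\omega_1}(\sigma\text{-closed})$ implies $\DRP(\lambda)$.
\item $\MM$ implies the restriction of $\DRP(\lambda)$ to projective stationary sets $R$.
\end{enumerate}
\end{fact}

This leaves the question of whether $\MM$ implies the full principle, which to our knowledge has remained open.
A positive answer would be in line with Shelah's theorem \cite{She87} that $\MM$ implies $\FA^{+1}(\sigma\text{-closed})$.
We show that the answer is negative.

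\begin{thma}
Assume $\MM^{+\nu}$, where $\nu\le\omega$.
Then there is a $\sigma$-closed poset of size $\aleph_2$ that adds no $\omega_1$-sequences of ordinals, preserves $\MM^{+\nu}$, and forces that $\DRP(\lambda)$ fails for every regular $\lambda\ge\omega_2$.
\end{thma}

By Fact~\ref{cox}(1), the bound on $\nu$ is optimal.
Larson \cite{Lar00b,Lar08} separated $\MM^{+\omega}$ from $\MM^{+\omega_1}$ by modifying the iteration of \cite{FMS}, starting from a supercompact limit of supercompact cardinals.
Woodin's axiom $(*)$ fails in his models.
Theorem~A shows that the two forcing axioms already differ on $\sigma$-closed posets, and that $(*)$ does not close the gap.

\begin{cora}
If a supercompact cardinal is consistent, then so is the conjunction of $\MM^{+\omega}$, $(*)$, and the failure of $\FA^{+\omega_1}(\sigma\text{-closed})$.
\end{cora}

Fuchino, Ottenbreit Maschio Rodrigues and Sakai \cite{FOS} identified diagonal reflection with a L\"owenheim--Skolem--Tarski property of stationary logic $L(\mathrm{aa})$.
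This logic has a quantifier $\mathrm{aa}\,x$, meaning ``for club many countable subsets $x$ of the structure''.
In these terms, we obtain the following, where elementarity refers to formulas with first-order parameters only.

\begin{corb}
If $\MM^{+\omega}$ is consistent, then it is consistent with the existence of a structure of size $\aleph_2$, in a finite language, that has no $L(\mathrm{aa})$-elementary substructure of smaller size.
\end{corb}

Our second theorem concerns sets of ordinals.
A set $S\subseteq\lambda$ \emph{reflects at} $\gamma<\lambda$ if $\cf(\gamma)>\omega$ and $S\cap\gamma$ is stationary in $\gamma$.

\begin{defn}[Reflection for sets of ordinals, \cite{Fuc19,FLH}]
Let $S$ be a stationary subset of a regular cardinal $\lambda$, and let $\mu<\lambda$ be a nonzero cardinal.
\begin{enumerate}
\item $\refl(\mu,S)$ says that any $\mu$ many stationary subsets of $S$ reflect at a common point.
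\item $\DSR(\mu,S)$ says that for every matrix $\langle S_{\alpha,n}\mid\alpha<\lambda,\ n<\mu\rangle$ of stationary subsets of $S$, there are $\gamma<\lambda$ of uncountable cofinality and a club $F\subseteq\gamma$ such that $S_{\alpha,n}$ reflects at $\gamma$ for all $\alpha\in F$ and $n<\mu$.
\end{enumerate}
\end{defn}

Fuchs and Lambie-Hanson \cite{FLH} proved that $\DSR(1,S)$ implies $\refl(\omega,S)$, and that for uncountable $\mu$, $\DSR(\mu,S)$ need not imply $\refl(\mu^+,S)$.
At the end of \cite[\S2]{FLH}, they raise the problem of finding a model in which $\DSR(1,E^\lambda_\omega)$ holds and $\refl(\omega_1,E^\lambda_\omega)$ fails.
We provide one.

\begin{thmb}
Assume $\MM$, and let $\lambda\ge\omega_2$ be regular.
Then there is a poset that adds no sequences of ordinals of length less than $\lambda$, and forces that $\DSR(\omega,E^\lambda_\omega)$ holds while $\refl(\omega_1,E^\lambda_\omega)$ fails.
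\end{thmb}

\section{Forcing axioms vs.\ diagonal reflection}

We begin with a standard observation from \cite{FMS}.

\begin{fact}\label{proj}
Let $\kappa\ge\omega_2$ be regular, and let $T\subseteq E^\kappa_\omega$ and $A\subseteq\omega_1$ be stationary.
For every $X\supseteq\kappa$, the set $\{x\in[X]^\omega\mid x\cap\omega_1\in A\ \&\ \sup(x\cap\kappa)\in T\}$ is stationary in $[X]^\omega$.
\end{fact}
\begin{proof}
Given $g:X^{<\omega}\rightarrow X$, find $Y\subseteq X$ closed under $g$ with $\omega_1<Y\cap\kappa\in T$.
Let $y$ be a countable cofinal subset of $Y\cap\kappa$.
For $i<\omega_1$, let $x_i$ be the closure of $y\cup i$ under $g$.
Then $\sup(x_i\cap\kappa)\in T$ for all $i$, and $x_i\cap\omega_1=i$ for club many $i$.
\end{proof}

For the rest of this section we assume $2^{\aleph_1}=\aleph_2$, which is a consequence of $\MM$ by \cite{FMS}.
Fix an enumeration $\vec A=\langle A_\xi\mid\xi<\omega_2\rangle$ of all stationary subsets of $\omega_1$, and a partition of $E^{\omega_2}_\omega$ into two stationary sets $T_0$ and $T_1$.

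\begin{defn}
An ordinal $\delta$ of cofinality $\omega_1$ \emph{splits} a set $A\subseteq\omega_1$ if, for some strictly increasing, continuous and cofinal $c:\omega_1\rightarrow\delta$, both $A\cap c^{-1}[T_0]$ and $A\cap c^{-1}[T_1]$ are stationary.
Let
$$\Sigma:=\{\delta\in E^{\omega_2}_{\omega_1}\mid\delta\text{ splits }A_\xi\text{ for every }\xi<\delta\}.$$
\end{defn}

Any two such maps $c$ agree on a club, so the choice of $c$ is immaterial.

\begin{lemma}\label{local}
Let $\delta\in[\omega_1,\omega_2)$ be a limit ordinal.
Suppose that for all $\xi<\delta$ and $\varepsilon<2$, the set
$\{y\in[\delta]^\omega\mid y\cap\omega_1\in A_\xi\ \&\ \sup(y)\in T_\varepsilon\}$
is stationary in $[\delta]^\omega$.
Then $\delta\in\Sigma$.
\end{lemma}
\begin{proof}
If $\cf(\delta)=\omega$, then club many $y$ are cofinal in $\delta$, so that $\delta\in T_0\cap T_1$, which is impossible.
Hence $\cf(\delta)=\omega_1$.
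Let $c:\omega_1\rightarrow\delta$ be strictly increasing, continuous and cofinal.
Let $\langle y_i\mid i<\omega_1\rangle$ be a continuous increasing sequence of countable sets with union $\delta$.
For club many $i$, we have $y_i\cap\omega_1=i$ and $\sup(y_i)=c(i)$.
Moreover, $\{y_i\mid i\in E\}$ is a club in $[\delta]^\omega$ for every club $E\subseteq\omega_1$.
So each $A_\xi\cap c^{-1}[T_\varepsilon]$ with $\xi<\delta$ meets every club.
\end{proof}

\begin{lemma}\label{stat}
If $\DRP(\lambda)$ holds for some regular $\lambda\ge\omega_2$, then $\Sigma$ is stationary.
\end{lemma}
\begin{proof}
Let $C\subseteq\omega_2$ be a club.
Choose $W\prec H_\theta$ as in $\DRP(\lambda)$, with $\vec A,T_0,T_1,C,\lambda\in W$.
Then $\delta:=W\cap\omega_2$ is a limit ordinal in $C$.
For $\xi<\delta$ and $\varepsilon<2$, the set
$$\{x\in[\lambda]^\omega\mid x\cap\omega_1\in A_\xi\ \&\ \sup(x\cap\omega_2)\in T_\varepsilon\}$$
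belongs to $W$, and is stationary by Fact~\ref{proj}.
Its intersection with $[W\cap\lambda]^\omega$ is therefore stationary, and so is the projection of this intersection to $[\delta]^\omega$.
By Lemma~\ref{local}, $\delta\in\Sigma$.
\end{proof}

Let $\mathbb C$ be the poset of nonempty closed bounded subsets of $\omega_2$ that are disjoint from $\Sigma$, ordered by end-extension.
It has size $\aleph_2$, and it is $\sigma$-closed because $\Sigma\subseteq E^{\omega_2}_{\omega_1}$.
Every condition has extensions with arbitrarily large maximum.

To show that $\mathbb C$ preserves $\MM^{+\nu}$, we apply the axiom in the ground model to an iteration whose last step provides a lower bound for the $\mathbb C$-part of the filter.
This scheme appears in work of Beaudoin \cite{Bea91} and Larson \cite{Lar00a}, and a general form is given in \cite{Cox21}.
Our last step destroys a stationary set created by the earlier steps, while sparing the old stationary sets and countably many new ones.
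The idea of separating forcing axioms by destroying new stationary sets goes back to \cite{She87,Lar00b}.

\begin{lemma}\label{key}
Assume $\MM^{+\nu}$, where $\nu\le\omega$.
Suppose that $p\in\mathbb C$ forces that $\dot{\mathbb Q}$ preserves stationary subsets of $\omega_1$, and put $\mathbb R:=\mathbb C_{\le p}*\dot{\mathbb Q}$.
Let $\mathcal D$ be a family of at most $\aleph_1$ dense subsets of $\mathbb R$, and let $\langle\dot S_n\mid n<\nu\rangle$ be $\mathbb R$-names for stationary subsets of $\omega_1$.

Then there are a nonempty directed $F\subseteq\mathbb R$ and a condition $p^*\in\mathbb C$ such that:
\begin{enumerate}
\item $F$ meets every member of $\mathcal D$;
\item $\dot S_n^F$ is stationary for every $n<\nu$;
\item $p^*$ extends the first coordinate of every member of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\kappa:=\omega_2^\V$.
In generic extensions, $\vec A$, $T_0$ and $T_1$ still denote the ground model objects, and splitting is defined with respect to these $T_0$ and $T_1$.
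We may assume that for all $n<\nu$ and $i<\omega_1$, the set of conditions deciding ``$i\in\dot S_n$'' belongs to $\mathcal D$.

\begin{claim}
There is a poset $\mathbb P$ of the form $\mathbb R*\dot{\mathbb R}'$ that preserves stationary subsets of $\omega_1$ and forces all of the following:
\begin{itemize}
\item $\kappa$ and $\mathbb R$ have size $\aleph_1$;
\item each $\dot S_n$ is stationary;
\item if $\cf(\kappa)=\omega_1$, then there is $\xi<\kappa$ such that $\kappa$ does not split $A_\xi$.
\end{itemize}
\end{claim}
\begin{proof}
Force with $\mathbb R$ and then with $\col(\omega_1,\kappa+|\mathbb R|)$.
Work in the resulting model, in which every $A_\xi$ and every $S_n$ is stationary.
If the third clause already holds, then nothing further is needed.

Otherwise, $\cf(\kappa)=\omega_1$ and $\kappa$ splits every $A_\xi$.
Fix a strictly increasing, continuous and cofinal $c:\omega_1\rightarrow\kappa$.
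The list $\vec A$ includes a family of $\aleph_1$ many pairwise disjoint sets.
Modulo the nonstationary ideal, each $S_n$ is contained in at most one member of this family.
As $\nu\le\omega$, we may therefore choose $\xi<\kappa$ such that $S_n\setminus A_\xi$ is stationary for all $n<\nu$.
Put
$$X:=\omega_1\setminus(A_\xi\cap c^{-1}[T_0]),$$
and force a club through $X$ with countable closed conditions \cite{BHK}.
This last step preserves $\omega_1$ and the stationarity of every stationary subset of $X$.
Among those subsets are $S_n\setminus A_\xi$ for $n<\nu$, and $A_\eta\cap c^{-1}[T_1]$ for $\eta<\kappa$.
So every $S_n$ and every $A_\eta$ remains stationary, while $\kappa$ no longer splits $A_\xi$.
\end{proof}

Fix $r\in\mathbb P$ and $\mu\in\{\omega,\omega_1\}$ such that $r\Vdash\cf(\kappa)=\mu$.
Fix names $\dot h$ and $\dot c$ for which $r$ forces that $\dot h$ maps $\omega_1$ onto the generic filter on $\mathbb R$, and that $\dot c:\mu\rightarrow\kappa$ is strictly increasing, continuous and cofinal.
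If $\mu=\omega_1$, then after extending $r$, we may also fix $\xi<\kappa$, $\varepsilon<2$ and a name $\dot E$ such that
$$r\Vdash\dot E\text{ is a club in }\omega_1\text{ disjoint from }A_\xi\cap\dot c^{-1}[T_\varepsilon].$$

For $s\in\mathbb R$, let $m(s)$ be the maximum of the first coordinate of $s$.
In $\V$, choose a cofinal sequence $\langle\ell_n(\gamma)\mid n<\omega\rangle$ in each $\gamma\in E^\kappa_\omega$.
Since $\mathbb P$ preserves $\omega_1$, the condition $r$ forces that $\dot c(i)\in(E^\kappa_\omega)^\V$ for every nonzero limit $i<\mu$.

Say that a filter \emph{forces} a statement if one of its members does.
By $\MM^{+\nu}$, there is a filter $G\subseteq\mathbb P_{\le r}$ such that each $\dot S_n^G$ is stationary, $G$ decides every value of $\dot h$ and of $\dot c$, and:
\begin{enumerate}
\item[(a)] for all $i,j<\omega_1$, there is $k$ such that $G$ forces $\dot h(k)\le\dot h(i),\dot h(j)$;
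\item[(b)] for all $D\in\mathcal D$, there is $k$ such that $G$ forces $\dot h(k)\in D$;
\item[(c)] for all $i<\omega_1$, there is $k<\mu$ such that $G$ forces $m(\dot h(i))<\dot c(k)$;
\item[(d)] for all $k<\mu$, there is $i$ such that $G$ forces $\dot c(k)<m(\dot h(i))$.
\end{enumerate}
If $\mu=\omega_1$, then we also require:
\begin{enumerate}
\item[(e)] there is $k$ such that $G$ forces $\xi<\dot c(k)$;
\item[(f)] for all nonzero limit $i<\omega_1$ and all $n<\omega$, there is $j<i$ such that $G$ forces $\ell_n(\dot c(i))<\dot c(j)$;
\item[(g)] for all $i<\omega_1$, there is $k>i$ such that $G$ forces $k\in\dot E$;
\item[(h)] for all nonzero limit $i<\omega_1$, either $G$ forces $i\in\dot E$, or there is $j<i$ such that $G$ forces $\dot E\cap(j,i)=\emptyset$.
\end{enumerate}
Altogether, these requirements amount to meeting $\aleph_1$ many dense sets.

Let $h:\omega_1\rightarrow\mathbb R$ and $c:\mu\rightarrow\kappa$ be the functions decided by $G$, and put $F:=\ran(h)$.
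By (a) and (b), $F$ is directed and satisfies Clause~(1).

For Clause~(2), let $i\in\dot S_n^G$, and pick $s\in F$ deciding ``$i\in\dot S_n$''.
As $G$ forces that $s$ belongs to the generic filter on $\mathbb R$, the decision must be positive.
Thus $\dot S_n^G\subseteq\dot S_n^F$.

It remains to find $p^*$.
By (c) and (d),
$$\delta:=\sup\{m(s)\mid s\in F\}=\sup(\ran(c)).$$
As $c$ is strictly increasing, $\delta$ is an ordinal below $\kappa$ of cofinality $\mu$.

\begin{claim}
$\delta\notin\Sigma$.
\end{claim}
\begin{proof}
This is clear if $\mu=\omega$, so suppose that $\mu=\omega_1$.
By (e), $\xi<\delta$.
By (f), $c$ is continuous.
By (g) and (h), $\dot E^G$ is a club.
If $i\in\dot E^G\cap A_\xi$, then some member of $G$ forces both $i\in\dot E$ and $\dot c(i)=c(i)$, and hence $c(i)\notin T_\varepsilon$.
So $A_\xi\cap c^{-1}[T_\varepsilon]$ is nonstationary, and $\delta$ does not split $A_\xi$.
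\end{proof}

Since $F$ is directed, the first coordinates of its members form a chain under end-extension.
Let $p^*$ be the union of this chain together with $\{\delta\}$.
By the preceding claim $p^*\in\mathbb C$, and Clause~(3) holds.
\end{proof}

We can now prove the main theorem.

\begin{thma}
Assume $\MM^{+\nu}$, where $\nu\le\omega$.
Then there is a $\sigma$-closed poset of size $\aleph_2$ that adds no $\omega_1$-sequences of ordinals, preserves $\MM^{+\nu}$, and forces that $\DRP(\lambda)$ fails for every regular $\lambda\ge\omega_2$.
\end{thma}
\begin{proof}
The poset is $\mathbb C$.
By Lemma~\ref{key} with $\dot{\mathbb Q}$ trivial, any $\aleph_1$ many dense open subsets of $\mathbb C$ have a dense intersection.
So $\mathbb C$ adds no $\omega_1$-sequences of ordinals.
In particular, it does not change $\omega_2$, $\mathcal P(\omega_1)$, or the club filter on $\omega_1$.

To see that $\MM^{+\nu}$ is preserved, suppose that $p\in\mathbb C$ forces the following: $\dot{\mathbb Q}$ preserves stationary subsets of $\omega_1$, $\langle\dot D_\zeta\mid\zeta<\omega_1\rangle$ are dense subsets of $\dot{\mathbb Q}$, and $\langle\dot S_n\mid n<\nu\rangle$ are $\dot{\mathbb Q}$-names for stationary subsets of $\omega_1$.
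Regard each $\dot S_n$ as a $(\mathbb C_{\le p}*\dot{\mathbb Q})$-name.
Apply Lemma~\ref{key} to these names and to the dense sets
$$\{(p',\dot q)\mid p'\Vdash\dot q\in\dot D_\zeta\}\qquad(\zeta<\omega_1),$$
obtaining $F$ and $p^*\le p$.

Let $H\subseteq\mathbb C$ be generic with $p^*\in H$.
Then $H$ contains the first coordinate of every member of $F$.
Hence the interpretations of the second coordinates form a directed subset of $\mathbb Q$ that meets every $D_\zeta$.
The filter they generate evaluates the $n$-th name as a superset of $\dot S_n^F$, and the latter set is stationary in $\V[H]$.
Thus no condition forces a counterexample to $\MM^{+\nu}$.

Finally, let $H\subseteq\mathbb C$ be any generic filter.
In $\V[H]$, $\vec A$ still enumerates the stationary subsets of $\omega_1$.
As $\mathbb C$ is $\sigma$-closed, $T_0$ and $T_1$ are still stationary.
The set $\Sigma$ defined from these parameters is the same in $\V[H]$ as in $\V$, and $\bigcup H$ is a club disjoint from it.
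By Lemma~\ref{stat} applied in $\V[H]$, every instance of $\DRP$ fails there.
\end{proof}

\begin{proof}[Proof of Corollary~A]
Start with a model of $\MM^{+\omega_1}$.
By the theorem of Asper\'o and Schindler \cite{AS}, it satisfies $(*)$.
Apply Theorem~A with $\nu=\omega$.
The truth of $(*)$ depends only on $L(\mathcal P(\omega_1))$, which is unchanged.
By Fact~\ref{cox}(1), $\FA^{+\omega_1}(\sigma\text{-closed})$ fails in the extension.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Work in the extension given by Theorem~A for $\nu=\omega$, and let $C\subseteq\omega_2$ be a club disjoint from $\Sigma$.
Fix $e:\omega_2\times\omega_2\rightarrow\omega_2$ such that $e(\beta,\cdot)$ maps $|\beta|$ onto $\beta$ for every infinite $\beta<\omega_2$.
Consider the structure
$$\bigl(\omega_2,\,<,\,\omega_1,\,e,\,C,\,T_0,\,T_1,\,\{(\xi,i)\mid i\in A_\xi\}\bigr),$$
and suppose that $W$ is an $L(\mathrm{aa})$-elementary substructure of size at most $\aleph_1$.

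The sentence $\mathrm{aa}\,x\,\exists i\,(i<\omega_1\wedge i\notin x)$ holds in $W$, so $W\cap\omega_1$ is uncountable.
As $W$ includes $\omega$ and is closed under $e$, it follows that $W$ is a limit ordinal $\delta\in[\omega_1,\omega_2)$.
By elementarity $C\cap\delta$ is cofinal in $\delta$, so $\delta\in C$.
For $\xi<\delta$ and $\varepsilon<2$, the statement ``for stationarily many $x$, $x\cap\omega_1\in A_\xi$ and some member of $T_\varepsilon$ is the supremum of $x$'' is expressible in $L(\mathrm{aa})$ with parameter $\xi$.
It holds in the full structure by Fact~\ref{proj}, and hence in $W$.
By Lemma~\ref{local}, $\delta\in\Sigma$, contradicting the choice of $C$.
\end{proof}

\section{Diagonal vs.\ simultaneous reflection}

Throughout this section, $\lambda\ge\omega_2$ is a regular cardinal.
We shall add a counterexample to $\refl(\omega_1,E^\lambda_\omega)$ in such a way that destroying any one of its $\aleph_1$ many pieces restores $\MM$.
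The restoration relies on the following.

\begin{fact}[Larson, {\cite[Theorem~4.3]{Lar00a}}]\label{larson}
$\MM$ is preserved by ${<}\omega_2$-directed closed forcing.
\end{fact}

A matrix as in $\DSR$ has $\lambda$ many entries, and each piece of the counterexample may contain some of them.
So we first isolate a part of the matrix that is enough for reflection, and then show that such a part can be chosen to avoid one of the pieces.

\begin{defn}
Let $\vec S=\langle S_{\alpha,n}\mid\alpha<\lambda,\ n<\omega\rangle$ be a matrix of subsets of $E^\lambda_\omega$.
A \emph{core} for $\vec S$ is a nonempty set $Z\subseteq E^\lambda_\omega$ such that $S_{\alpha,n}\cap Z$ is stationary for all $\alpha\in Z$ and $n<\omega$.
\end{defn}

The next lemma adapts the derivation of Friedman's property from $\MM$ in \cite{FMS}, and its diagonal versions in \cite{Lar00a,Fuc19}.

\begin{lemma}\label{corereflects}
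Assume $\MM$.
If $\vec S$ has a core, then there are $\gamma\in E^\lambda_{\omega_1}$ and a club $F\subseteq\gamma$ such that $S_{\alpha,n}$ reflects at $\gamma$ for all $\alpha\in F$ and $n<\omega$.
\end{lemma}
\begin{proof}
Let $Z$ be a core, and note that $Z$ is stationary.
Fix pairwise disjoint stationary sets $B_{j,n}\subseteq\omega_1$, for $j<\omega_1$ and $n<\omega$, such that $B_{j,n}$ consists of limit ordinals above $j$.
Let $\mathbb F$ be the set of strictly increasing and continuous functions $q:\beta+1\rightarrow Z$, with $\beta<\omega_1$, such that
$$q(i)\in S_{q(j),n}\quad\text{whenever }i\in B_{j,n}\cap\dom(q).$$
Order $\mathbb F$ by extension.

For $q\in\mathbb F$ and $i<\omega_1$, define the \emph{$q$-target of $i$} as follows.
If $i$ lies in no $B_{j,n}$, it is $Z$.
If $i\in B_{j,n}$ and $j\in\dom(q)$, it is $S_{q(j),n}\cap Z$.
Otherwise, it is undefined.
A target that is defined is stationary, and does not change when $q$ is extended.
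Let $\chi$ be a large enough regular cardinal.

\begin{claim}
Let $\beta<\omega_1$ and $\eta<\lambda$.
Every $q\in\mathbb F$ with $\dom(q)\subseteq\beta$ has an extension $q'$ with $\dom(q')=\beta+1$ and $q'(\beta)>\eta$.
\end{claim}
\begin{proof}
We argue by induction on $\beta$.
If $\beta$ is a successor, extend $q$ to have domain $\beta$, and append a large enough element of $Z$.

Suppose that $\beta$ is a limit.
By the induction hypothesis, we may assume that the $q$-target of $\beta$ is defined.
Choose $Y\prec H_\chi$ with $\mathbb F,q,\eta\in Y$ and $\omega_1\subseteq Y$ such that $\gamma:=Y\cap\lambda$ belongs to this target.
Then $\gamma>\eta$ and $\cf(\gamma)=\omega$.
By the induction hypothesis and elementarity, there is a descending sequence $\langle q_k\mid k<\omega\rangle$ of extensions of $q$, each in $Y$, whose union has domain $\beta$ and is cofinal in $\gamma$.
Put $q':=\bigcup_kq_k\cup\{(\beta,\gamma)\}$.
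\end{proof}

\begin{claim}
$\mathbb F$ preserves stationary subsets of $\omega_1$.
\end{claim}
\begin{proof}
Let $A\subseteq\omega_1$ be stationary, let $q\in\mathbb F$, and let $\dot E$ be a name for a club in $\omega_1^\V$.
By Fodor's lemma, we may shrink $A$ so that it is either disjoint from all the sets $B_{j,n}$ or contained in one of them.
After extending $q$, we may then assume that all members of $A$ have the same $q$-target $Z'$.

By Fact~\ref{proj}, there is a countable $N\prec H_\chi$ containing $\mathbb F$, $q$ and $\dot E$ such that $\beta:=N\cap\omega_1\in A$ and $\gamma:=\sup(N\cap\lambda)\in Z'$.
Let $\langle q_k\mid k<\omega\rangle$ be a descending sequence of extensions of $q$, each in $N$, that meets every dense set lying in $N$.
By the preceding claim, its union has domain $\beta$ and is cofinal in $\gamma$.
So $\bigcup_kq_k\cup\{(\beta,\gamma)\}$ is a condition, and it forces that $\beta\in\dot E$.
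\end{proof}

Applying $\MM$ to the dense sets $\{q\mid\beta\in\dom(q)\}$ for $\beta<\omega_1$, we obtain a function $c:\omega_1\rightarrow Z$ such that $c\restriction(\beta+1)\in\mathbb F$ for all $\beta<\omega_1$.
Then $F:=\ran(c)$ is a club in $\gamma:=\sup(F)<\lambda$.
For $j<\omega_1$ and $n<\omega$, the set $c[B_{j,n}]$ is stationary in $\gamma$ and is contained in $S_{c(j),n}$.
\end{proof}

The second ingredient is a theorem of $\ZFC$.

\begin{lemma}\label{boundedcore}
Let $\vec S=\langle S_{\alpha,n}\mid\alpha<\lambda,\ n<\omega\rangle$ be a matrix of stationary subsets of $E^\lambda_\omega$, and let $f:\lambda\rightarrow\omega_1$.
Then $\vec S$ has a core on which $f$ is bounded.
\end{lemma}
\begin{proof}
For $i<\omega_1$ and $\alpha\in E^\lambda_\omega$, consider the following game $\mathcal G_i(\alpha)$.
Put $\alpha_0:=\alpha$.
In round $k<\omega$, Player~I chooses $n_k<\omega$ and a club $C_k\subseteq\lambda$, and Player~II answers with some $\alpha_{k+1}\in S_{\alpha_k,n_k}\cap C_k$.
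Player~II wins if $f(\alpha_k)<i$ for all $k<\omega$.
The game is closed for Player~II, and hence determined.

Let $Z_i$ be the set of all $\alpha\in E^\lambda_\omega$ for which Player~II has a winning strategy in $\mathcal G_i(\alpha)$.
Suppose that $\alpha\in Z_i$.
Then $f(\alpha)<i$, and the answer of a winning strategy to a first move $(n,C)$ lies in $S_{\alpha,n}\cap C\cap Z_i$.
So if $Z_i$ is nonempty, then it is a core as required.

Towards a contradiction, suppose that every $Z_i$ is empty.
Fix $\alpha\in E^\lambda_\omega$, and for each $i<\omega_1$ fix a winning strategy $\sigma_i$ for Player~I in $\mathcal G_i(\alpha)$.
We regard $\sigma_i$ as assigning a pair $(n,C)$ to every finite sequence $\langle\alpha_0,\ldots,\alpha_k\rangle$ of ordinals below $\lambda$.

Define $\alpha_s$ for $s\in{}^{<\omega}\omega$ by recursion, starting with $\alpha_\emptyset:=\alpha$.
Given $\langle\alpha_{s\restriction k}\mid k\le|s|\rangle$, let $(n^i_s,C^i_s)$ be the value of $\sigma_i$ at this sequence.
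As $\lambda>\omega_1$, for each $n<\omega$ we may choose
$$\alpha_{s^\smallfrown\langle n\rangle}\in S_{\alpha_s,n}\cap\bigcap_{i<\omega_1}C^i_s.$$

Only countably many ordinals were chosen, so there is $i<\omega_1$ with $f(\alpha_s)<i$ for all $s$.
Define $b:\omega\rightarrow\omega$ by $b(k):=n^i_{b\restriction k}$.
Then $\langle\alpha_{b\restriction k}\mid k<\omega\rangle$ determines a run of $\mathcal G_i(\alpha)$ in which Player~I follows $\sigma_i$ and loses.
This is a contradiction.
\end{proof}

\begin{thmb}
Assume $\MM$, and let $\lambda\ge\omega_2$ be regular.
Then there is a poset that adds no sequences of ordinals of length less than $\lambda$, and forces that $\DSR(\omega,E^\lambda_\omega)$ holds while $\refl(\omega_1,E^\lambda_\omega)$ fails.
\end{thmb}
\begin{proof}
Let $\mathbb P$ be the set of all $p:\beta+1\rightarrow\omega_1$, with $\beta<\lambda$, such that for every $\delta\le\beta$ of uncountable cofinality there is $i<\omega_1$ for which $p^{-1}\{i\}\cap\delta$ is nonstationary in $\delta$.
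Order $\mathbb P$ by extension.

For $i<\omega_1$, let $\mathbb P_i$ be the set of pairs $(p,d)$ such that $p\in\mathbb P$, $d$ is a closed subset of $\dom(p)$ containing $\max(\dom(p))$, and $i\notin p[d]$.
Order $\mathbb P_i$ by end-extension in both coordinates.

\begin{claim}
Each $\mathbb P_i$ is ${<}\lambda$-directed closed, and $\mathbb P$ adds no sequences of ordinals of length less than $\lambda$.
\end{claim}
\begin{proof}
A directed subset of $\mathbb P_i$ is a chain.
Given a chain of size less than $\lambda$ with no strongest element, let $p$ and $d$ be the coordinatewise unions, and let $\delta:=\dom(p)$.
Then $d$ is a club in $\delta$ disjoint from $p^{-1}\{i\}$.
So $(p\cup\{(\delta,i+1)\},d\cup\{\delta\})$ is a lower bound.

Every $p'\in\mathbb P$ has an extension $p''$, obtained by appending the value $i+1$, that is the first coordinate of a member of $\mathbb P_i$.
Moreover, if $(p,d)\in\mathbb P_i$ and $p'\le p$, then $(p'',d\cup\{\dom(p')\})$ extends $(p,d)$.
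Thus the first coordinate map is a projection with dense range, and the second assertion follows from the first.
\end{proof}

Conditions may be lengthened by zeros, so $\mathbb P$ adds a function $f:\lambda\rightarrow\omega_1$.
Put $U_i:=\{\alpha\in E^\lambda_\omega\mid f(\alpha)=i\}$.

Each $U_i$ is stationary in $\V[f]$.
Indeed, given $p_0\in\mathbb P$ and a name $\dot C$ for a club, choose $p_{k+1}\le p_k$ that forces some ordinal in $\dom(p_{k+1})\setminus\dom(p_k)$ into $\dot C$.
With $\delta:=\bigcup_k\dom(p_k)$, the condition $\bigcup_kp_k\cup\{(\delta,i)\}$ forces that $\delta\in\dot C\cap\dot U_i$.
By the definition of $\mathbb P$, there is no point at which all the sets $U_i$ reflect.
So $\refl(\omega_1,E^\lambda_\omega)$ fails in $\V[f]$.

Work in $\V[f]$, and let $\vec S=\langle S_{\alpha,n}\mid\alpha<\lambda,\ n<\omega\rangle$ be a matrix of stationary subsets of $E^\lambda_\omega$.
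By Lemma~\ref{boundedcore}, fix a core $Z$ and an ordinal $i<\omega_1$ with $i\notin f[Z]$.
Let $\mathbb K$ be the poset of nonempty closed bounded $d\subseteq\lambda$ with $i\notin f[d]$, ordered by end-extension.
Let $H$ be $\mathbb K$-generic over $\V[f]$.

\begin{claim}
$\V[f][H]$ satisfies $\MM$, and has the same sequences of ordinals of length less than $\lambda$ as $\V$.
In this model, $Z$ is still a core for $\vec S$.
\end{claim}
\begin{proof}
As $\mathbb P$ adds no bounded subsets of $\lambda$, any condition in $\mathbb P*\dot{\mathbb K}$ extends to one of the form $(p,\check d)$ with $d\subseteq\dom(p)$.
Appending the value $i+1$ to $p$ and the point $\dom(p)$ to $d$ gives a member of $\mathbb P_i$.
So $\mathbb P_i$ embeds densely into $\mathbb P*\dot{\mathbb K}$.
The first assertion now follows from the preceding claim and Fact~\ref{larson}.

For the second assertion, we check in $\V[f]$ that $\mathbb K$ preserves the stationarity of every stationary $S\subseteq Z$.
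Given $d\in\mathbb K$ and a name $\dot C$ for a club, take a large regular $\chi$ and a countable $N\prec H_\chi$ containing $\mathbb K$, $d$ and $\dot C$, with $\gamma:=\sup(N\cap\lambda)\in S$.
Let $\langle d_k\mid k<\omega\rangle$ be a descending sequence of extensions of $d$, each in $N$, that meets every dense set lying in $N$.
Its union is cofinal in $\gamma$.
As $f(\gamma)\ne i$, the set $\bigcup_kd_k\cup\{\gamma\}$ is a condition, and it forces that $\gamma\in\dot C$.
\end{proof}

By Lemma~\ref{corereflects}, in $\V[f][H]$ there are $\gamma\in E^\lambda_{\omega_1}$ and a club $F\subseteq\gamma$ such that $S_{\alpha,n}$ reflects at $\gamma$ for all $\alpha\in F$ and $n<\omega$.
The models $\V[f]$ and $\V[f][H]$ have the same subsets of $\gamma$, so $\gamma$ and $F$ have the same properties in $\V[f]$.
Therefore $\DSR(\omega,E^\lambda_\omega)$ holds in $\V[f]$.
\end{proof}

\begin{remark}
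Since $\DSR(1,S)$ implies $\refl(\omega,S)$ by \cite{FLH}, the cardinal $\omega_1$ in Theorem~B cannot be lowered.
\end{remark}

\begin{thebibliography}{BHK76}

\bibitem[AS21]{AS}
David Asper\'o and Ralf Schindler.
\newblock Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$.
\newblock {\em Ann. of Math. (2)}, 193(3):793--835, 2021.

\bibitem[Bea91]{Bea91}
Robert~E. Beaudoin.
\newblock The proper forcing axiom and stationary set reflection.
\newblock {\em Pacific J. Math.}, 149(1):13--24, 1991.

\bibitem[BHK76]{BHK}
James~E. Baumgartner, Leo~A. Harrington, and Eugene~M. Kleinberg.
\newblock Adding a closed unbounded set.
\newblock {\em J. Symbolic Logic}, 41(2):481--482, 1976.

\bibitem[Cox12]{Cox12}
Sean Cox.
\newblock The diagonal reflection principle.
\newblock {\em Proc. Amer. Math. Soc.}, 140(8):2893--2902, 2012.

\bibitem[Cox21]{Cox21}
Sean Cox.
\newblock Forcing axioms, approachability, and stationary set reflection.
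\newblock {\em J. Symbolic Logic}, 86(2):499--530, 2021.

\bibitem[FLH21]{FLH}
Gunter Fuchs and Chris Lambie-Hanson.
\newblock Separating diagonal stationary reflection principles.
\newblock {\em J. Symbolic Logic}, 86(1):262--292, 2021.
\newblock arXiv:2002.12862.

\bibitem[FMS88]{FMS}
Matthew Foreman, Menachem Magidor, and Saharon Shelah.
\newblock Martin's maximum, saturated ideals, and nonregular ultrafilters. {I}.
\newblock {\em Ann. of Math. (2)}, 127(1):1--47, 1988.

\bibitem[FOS21]{FOS}
Saka\'e Fuchino, Andr\'e Ottenbreit Maschio Rodrigues, and Hiroshi Sakai.
\newblock Strong downward L\"owenheim--Skolem theorems for stationary logics, {I}.
\newblock {\em Arch. Math. Logic}, 60:17--47, 2021.

\bibitem[Fuc19]{Fuc19}
Gunter Fuchs.
\newblock Diagonal reflections on squares.
\newblock {\em Arch. Math. Logic}, 58:1--26, 2019.

\bibitem[Lar00a]{Lar00a}
Paul Larson.
\newblock Separating stationary reflection principles.
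\newblock {\em J. Symbolic Logic}, 65(1):247--258, 2000.

\bibitem[Lar00b]{Lar00b}
Paul Larson.
\newblock Martin's Maximum and the $\mathbb P_{\max}$ axiom $(*)$.
\newblock {\em Ann. Pure Appl. Logic}, 106:135--149, 2000.

\bibitem[Lar08]{Lar08}
Paul Larson.
\newblock Martin's Maximum and definability in $H(\aleph_2)$.
\newblock {\em Ann. Pure Appl. Logic}, 156:110--122, 2008.

\bibitem[She87]{She87}
Saharon Shelah.
\newblock Semiproper forcing axiom implies Martin maximum but not $\mathrm{PFA}^+$.
\newblock {\em J. Symbolic Logic}, 52(2):360--367, 1987.

\end{thebibliography}
\end{document}
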